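# Sharp termination and decidable bisimilarity for Classical Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical Transitions (CT) gives a labelled transition system to proofs of second-order classical linear logic. Its termination theorem says that every well-typed process has some terminating run. We prove a sharp theorem about all runs. The maximal length of a run in which the environment requests at most $n$ server duplications is linearly bounded in $n$. For large $n$ it is exactly affine, with a computable integer slope. We also prove that a process reaches only finitely many connected components, up to renaming and type instantiation, and that strong and weak bisimilarity are decidable. The results cover additives, exponentials and impredicative polymorphism. We use the handshake rules for servers from CT's successors, because the original rules admit a deadlock.

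## 1. Introduction

Montesi and Peressotti [1] state subject reduction, progress and weak termination for CT. One cannot ask for all runs to be finite, because the environment can repeatedly ask a server on a free name to duplicate itself. They remark, without proof, that this is the only source of divergence.

Call a visible transition $x(\mathsf{spawn})$ a **request**. Let $L_P(n)$ be the supremum of the lengths of the runs of $P$ with at most $n$ requests. Every step counts, internal or visible, including the duplications that $P$ starts itself. The environment may send arbitrary types. For the calculus defined in §2 we prove the following.

**Theorem A (sharp termination).** From a well-typed process $P$ one can compute integers $w$ and $\rho$, with $0\le\rho\le 2w$, that have the following properties.

1. $L_P(0)=w$, and for all $n$,
$$\rho n\le L_P(n)\le w+\rho n\le(2n+1)w .$$
The process $!x(y).y[\,]$ attains the last bound for every $n$.
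2. There is a constant $c$ such that $L_P(n)=\rho n+c$ for all sufficiently large $n$.
3. Every maximal run with finitely many requests is finite and ends in the terminated process.
4. $P$ has an infinite run if and only if $\rho>0$. In particular, this is decidable.

**Theorem B (finitely many components).** From a well-typed $P$ one can compute a finite set of processes such that every connected component of every process reachable from $P$ is obtained from one of them by renaming and type substitution.

**Theorem C (decidability).** Strong bisimilarity and weak bisimilarity of well-typed processes are decidable.

### Previous results

*Labelled semantics.* HCP [2] has progress and full abstraction, with delayed actions and without polymorphism. The calculus πLL [3] restores polymorphism. It has session fidelity, a strengthened progress property, and congruence of bisimilarity.

*Internal reduction.* In the hypersequent setting, termination is known for multiplicative-additive processes [4] and for the functional language HGV [5]. With exponentials and polymorphism, it is known for proof nets [6, 7] and for typed π-calculi [9, 10]. Soft session types give polynomial bounds on internal reduction by restricting the exponentials [11].

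*Equivalence.* Yoshida, Berger and Honda derive from normalisation a finite axiomatisation of weak bisimilarity for their typed asynchronous π-calculus [8]. In CT, cut-free forms cannot play this role. Consider the following variant of the latch in [3]:
$$(\nu xy)\,\big(a().x[\,]\mid b().y().c[\,]\big).$$
It performs $a()$ and $b()$ in either order, and $c[\,]$ only after both. No process without restrictions behaves in this way.

To my knowledge, Theorems A–C are new for CT and its successors. Beyond normalisation, they determine the exact growth rate of unbounded interaction and give a finite description of the infinite transition system. Section 4 adapts Girard's reducibility method [6] to visible transitions. The main new tool is the rollback lemma of §5, which removes a duplication from an arbitrarily interleaved run.

## 2. The calculus

### Syntax and typing

Types are the formulas of second-order classical linear logic. The dual pairs are $X/X^\perp$, $1/\bot$, $0/\top$, $\otimes/⅋$, $\oplus/\&$, $!/?$ and $\exists/\forall$. A sequent $\gamma$ assigns types to finitely many names. A hypersequent $\Gamma=\gamma_1\mid\dots\mid\gamma_k$ is a multiset of sequents with disjoint names, and empty sequents are dropped.

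The processes and typing rules are those of [1]:

$$\frac{}{x\leftrightarrow y\vdash x:A^\perp,y:A}\qquad
\frac{}{\mathbf 0\vdash\cdot}\qquad
\frac{P\vdash\Gamma\quad Q\vdash\Delta}{P\mid Q\vdash\Gamma\mid\Delta}\qquad
\frac{P\vdash\Gamma\mid\gamma,x:A\mid\delta,y:A^\perp}{(\nu xy)P\vdash\Gamma\mid\gamma,\delta}$$

$$\frac{}{x[\,]\vdash x:1}\qquad
\frac{P\vdash\gamma}{x().P\vdash\gamma,x:\bot}\qquad
\frac{P\vdash\gamma,y:A\mid\delta,x:B}{x[y].P\vdash\gamma,\delta,x:A\otimes B}\qquad
\frac{P\vdash\gamma,y:A,x:B}{x(y).P\vdash\gamma,x:A⅋B}$$

$$\frac{P\vdash\gamma,x:A}{x[\mathsf{inl}].P\vdash\gamma,x:A\oplus B}\qquad
\frac{P\vdash\gamma,x:B}{x[\mathsf{inr}].P\vdash\gamma,x:A\oplus B}\qquad
\frac{P\vdash\gamma,x:A\quad Q\vdash\gamma,x:B}{x.\mathsf{case}(P,Q)\vdash\gamma,x:A\mathbin{\&}B}$$

$$\frac{P\vdash\gamma,x:B\{A/X\}}{x[A].P\vdash\gamma,x:\exists X.B}\qquad
\frac{P\vdash\gamma,x:B\quad X\text{ not free in }\gamma}{x(X).P\vdash\gamma,x:\forall X.B}\qquad
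\frac{P\vdash{?\gamma},y:A}{!x(y).P\vdash{?\gamma},x:{!A}}$$

$$\frac{P\vdash\gamma,y:A}{x[\mathsf{use}\,y].P\vdash\gamma,x:{?A}}\qquad
\frac{P\vdash\gamma}{x[\mathsf{disp}].P\vdash\gamma,x:{?A}}\qquad
\frac{P\vdash\gamma,x:{?A},x':{?A}}{x[\mathsf{spawn}\,x'].P\vdash\gamma,x:{?A}}$$

Bound names are chosen distinct from all other names. Links and restrictions are symmetric in their two names.

A **thread** is a process that is not $\mathbf 0$, a parallel composition or a restriction. A thread other than a link is a **prefix thread**, and its **subject** is the name $x$ in the rules above. The **dependencies** of a server $!x(y).P$ are its free names other than $x$. Each server carries an arbitrary fixed ordering of its dependencies, which its copies and instances inherit.

### Actions of threads

For $\pi$ among $x[y]$, $x(y)$, $x()$, $x[\mathsf{inl}]$, $x[\mathsf{inr}]$, $x[A]$ and $x[\mathsf{use}\,y]$, we have $\pi.P\xrightarrow{\pi}P$. In addition,
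$$x[\,]\xrightarrow{x[\,]}\mathbf 0,\qquad x\leftrightarrow y\xrightarrow{x\leftrightarrow y}\mathbf 0,\qquad x(X).P\xrightarrow{x(A)}P\{A/X\},$$
$$x.\mathsf{case}(P,Q)\xrightarrow{x(\mathsf{inl})}P,\qquad x.\mathsf{case}(P,Q)\xrightarrow{x(\mathsf{inr})}Q,\qquad !x(y).P\xrightarrow{x(\mathsf{use}\,y)}P.$$

Let $S={!x(y).P}$ have dependencies $z_1,\dots,z_k$, and let $S'$ be its copy on the names $x',z_1',\dots,z_k'$. Disposal and duplication are handshakes, following [2, 3]:
$$x[\mathsf{disp}].Q\xrightarrow{x[\mathsf{disp}]}x().Q,\qquad
S\xrightarrow{x(\mathsf{disp})}z_1[\mathsf{disp}].\cdots z_k[\mathsf{disp}].x[\,],$$
$$x[\mathsf{spawn}\,x'].Q\xrightarrow{x[\mathsf{spawn}]}x(x').Q,\qquad
S\xrightarrow{x(\mathsf{spawn})}z_1[\mathsf{spawn}\,z_1'].\cdots z_k[\mathsf{spawn}\,z_k'].x[x'].(S'\mid S).$$

The subject of each label is $x$. A link label has both its ends as subjects.

**Why the original server rules must be replaced.** In [1], disposing of a server puts the prefixes $z_i[\mathsf{disp}]$ in front of the whole body of the restriction. Consider
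$$(\nu zt)(\nu xy)\big(x[\mathsf{disp}].a[\,]\;\mid\;!y(u).z[\mathsf{disp}].u[\,]\;\mid\;!t(v).v[\,]\big)\;\vdash\;a:1 .$$
Under that rule, its only transition leads to
$$(\nu zt)\,z[\mathsf{disp}].\big(a[\,]\mid\mathbf 0\mid{!t(v).v[\,]}\big),$$
which is stuck and is not terminated. So weak termination fails for the rules as printed. The handshake rules avoid this problem.

### Nets and steps

Up to the usual structural congruence, a process is a **net**
$$(\nu x_1y_1)\cdots(\nu x_my_m)(T_1\mid\dots\mid T_k),$$
where the $T_i$ are threads. The pairs $\{x_i,y_i\}$ are its **cuts**. Its graph has the threads as vertices and the cuts as edges, and its **components** are the connected components of this graph. The terminated process is the empty net $\mathbf 0$.

A net has three kinds of steps.

- **Visible.** A thread performs an action whose subjects are free in the net, and is replaced by the result. The step is labelled by that action. A bound name in the label is fresh.
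- **Communication.** Two threads whose subjects form a cut $\{x,y\}$ perform complementary actions, and are replaced by the results. Complementary actions are an output (square brackets) and the corresponding input (round brackets), such as $x[x']$ and $y(y')$, or $x[A]$ and $y(A)$. The cut stays if $x$ and $y$ still occur. The two bound names, if there are any, form a new cut. The label is $\tau$.
- **Link.** A link $a\leftrightarrow b$ has $b$ cut with a name $c$ of another thread. The link and that cut are removed, and $c$ is renamed to $a$. The label is $\tau$.

The **acting threads** of these steps are, respectively, the one thread, the two threads, and the link. If both ends of a link are cut, its two link steps give the same net.

These steps are the rules of [1] for parallel composition and restriction, read up to structural congruence. Those rules can also display two complementary visible actions simultaneously. We count this as two steps, and §7 shows that it makes no difference to bisimilarity.

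A step is **quiet** if it is not a request, and a run is quiet if all its steps are. Internal duplications and visible client actions $x[\mathsf{spawn}]$ are quiet.

A net is **typed** if its graph is a forest and its names can be given types so that every thread is derivable and the ends of each cut have dual types.

**Lemma 1.**

(a) If $P\vdash\Gamma$, then $P$ is a typed net whose free names have the types in $\Gamma$. Names in different sequents lie in different components.

(b) Steps take typed nets to typed nets.

(c) Every nonempty typed net has a quiet step.

*Proof.* (a) Use induction on the derivation. Parallel composition takes a disjoint union, restriction joins two different components, and every other rule yields one thread or none.

(b) The result of each action is derivable with unchanged types at the names other than the subjects. For type input this uses stability of typing under substitution. A disposal changes the types of the two subjects to $\bot$ and $1$. A duplication changes them to $?A⅋{?A}$ and $!A^\perp\otimes{!A^\perp}$. The other cases are read off the typing rules, so cuts remain dual.

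Replacing a vertex of a forest by a forest, and reattaching the incident edges arbitrarily, gives a forest. This handles visible steps. For a communication, first contract its cut to a vertex. The two results are joined by at most one cut, except for $\otimes/⅋$. In that case the two cuts end in different components of the sender's result, by (a). So the replacement is again a forest. A link step contracts an edge.

(c) A link always has a step. A prefix thread with a free subject has a quiet step; a server, for example, can be used. Otherwise, let each thread choose the cut at its subject. A nonempty forest has fewer edges than vertices, so two threads choose the same cut. Their subjects have dual types, so they can communicate. ∎

We also need **raw nets**. They are defined like typed nets, but with all types identified, both in judgements and in terms. Parts (a) and (b) hold for raw nets with the same proofs. Erasing types turns a quiet run of a typed net into a quiet run of a raw net.

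## 3. Closures and commutation

This section applies to both typed and raw nets.

A **closure with root $x$** is defined inductively. It consists of a server with free subject $x$, each of whose dependencies is either free or cut with the root of a smaller closure, these smaller closures being disjoint. If $C$ has $s$ threads and $f$ free names other than its root, put
$$d(C)=2(s+f).$$

**Lemma 2.** Let $C$ be a closure with root $x$, and let $d=d(C)$.

(a) Every step of $C$ is visible and has subject $x$.

(b) There is a *duplication run*
$$C=C^0\to C^1\to\dots\to C^d=C'\mid C,$$
where $C'$ is a copy of $C$ on fresh names, with root $x'$. Its first label is $x(\mathsf{spawn})$ and its last is $x[x']$. The other labels are $\tau$, except for one consecutive pair $z[\mathsf{spawn}],\,z(z')$ for each free name $z\ne x$ of $C$.

For $0<j<d$, the net $C^j$ is connected and contains a thread that is not a server. Up to the choice of a fresh name, its only step is the one in this run.

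(c) There is likewise a *disposal run* of length $d$ from $C$ to $\mathbf 0$. Its visible labels are $x(\mathsf{disp})$ first, $x[\,]$ last, and a pair $z[\mathsf{disp}],\,z()$ for each other free name $z$. Each intermediate net has only one step.

*Proof.* For (a), each server other than the root has its subject cut with a dependency of its parent. That dependency is not the parent's subject, so no communication is possible.

For (b), use induction on $C$. After the first step, the root thread treats its dependencies in order. A free dependency $z$ takes the two steps $z[\mathsf{spawn}]$ and $z(z')$.

Suppose $z$ is cut with a closure $C_1$. A communication starts the duplication run of $C_1$, and the root thread waits at $z(z')$. The last step of that run communicates with the waiting thread. This takes $d(C_1)$ steps in all, and leaves $C_1$ attached to $z$ and a copy of $C_1$ attached to $z'$.

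Subclosures that are not being treated cannot move, by (a), because their roots are not cut with the current subject of the root thread. Everything stays attached to the root thread until the final step $x[x']$ separates the copies. The lengths add up to $d(C)$.

Part (c) follows by the same induction, with each subclosure disappearing when it is treated. ∎

Write $N\in\mathsf{SN}$ if $N$ has no infinite quiet run. This class is closed under disjoint union.

**Lemma 3.**

(a) Suppose $K\xrightarrow{\tau}K_1$ and $K\xrightarrow{\alpha}K_2$. Then either $\alpha=\tau$ and $K_1=K_2$, or there is $K_3$ with $K_1\xrightarrow{\alpha}K_3$ and $K_2\xrightarrow{\tau}K_3$.

(b) If $K\xrightarrow{\tau}K_1$, then $K\in\mathsf{SN}$ if and only if $K_1\in\mathsf{SN}$.

(c) Let $T$ be a prefix thread of $K$ with a free subject. If every quiet step of $T$ takes $K$ into $\mathsf{SN}$, then $K\in\mathsf{SN}$.

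*Proof.* (a) A prefix thread whose subject is cut takes part in at most one step, because the output side determines the action. A link with a cut end has only link steps, and they all have the same result. So if the two steps share an acting thread, then $\alpha=\tau$ and $K_1=K_2$. The same holds if they fire two links joined by a cut, since either step merges these into one link.

In every other case, the only possible interference is that a link step renames a name $c$ in an acting prefix thread of the other step. That name is cut with a link, so it is not the subject of the acting thread. It therefore survives the other step, and the steps commute.

(b) One direction is immediate. For the other, repeated use of (a) turns an infinite quiet run from $K$ into one from $K_1$.

(c) A step in which $T$ does not act leaves $T$ in place, except that it may rename a name other than the subject. It therefore commutes with each step of $T$. Suppose $K$ has an infinite quiet run. If $T$ acts in it, move that step to the front. If not, put any quiet step of $T$ at the front. Either way we contradict the hypothesis. ∎

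## 4. Quiet runs are finite

**Proposition 4.** Every typed net is in $\mathsf{SN}$.

We use reducibility by orthogonality [6]. In this section, runs are taken after erasing types.

### Candidates

A **pointed net** $(N,x)$ is a raw net with a chosen free name, taken up to injective renaming. Two pointed nets are **orthogonal** if cutting their points together, in disjoint copies, gives a net in $\mathsf{SN}$. Write $\mathcal A^\perp$ for the set of pointed nets orthogonal to every member of $\mathcal A$.

Let $I=(x\leftrightarrow a,\,x)$. By Lemma 3(b), *cutting a name with $I$ is equivalent, for membership in $\mathsf{SN}$, to leaving that name free.*

A **candidate** is a set $\mathcal A=\mathcal A^{\perp\perp}$ with $I\in\mathcal A\cap\mathcal A^\perp$. Its members are in $\mathsf{SN}$, and $\mathcal A^\perp$ is also a candidate. If all members of a set $G$ are in $\mathsf{SN}$, then $(G\cup\{I\})^{\perp\perp}$ is a candidate.

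Let $\eta$ map type variables to candidates. Put $⟦X⟧_\eta=\eta(X)$ and $⟦A^\perp⟧_\eta=⟦A⟧_\eta^\perp$. For the types $A$ listed below, put $⟦A⟧_\eta=(G_A\cup\{I\})^{\perp\perp}$, with the following **generators**.

- $G_0=\emptyset$ and $G_1=\{(x[\,],x)\}$.
- $G_{A\otimes B}$ consists of the $(K,x)$ with $K\xrightarrow{x[y]}N_1\mid N_2$, where $(N_1,y)\in⟦A⟧_\eta$ and $(N_2,x)\in⟦B⟧_\eta$.
- $G_{A\oplus B}$ consists of the $(K,x)$ with $K\xrightarrow{x[\mathsf{inl}]}N$ and $(N,x)\in⟦A⟧_\eta$, or with $K\xrightarrow{x[\mathsf{inr}]}N$ and $(N,x)\in⟦B⟧_\eta$.
- $G_{\exists X.B}$ consists of the $(K,x)$ such that a type output on $x$ takes $K$ to $N$, where $(N,x)\in⟦B⟧_{\eta[X\mapsto\mathcal C]}$ for some candidate $\mathcal C$.
- $G_{!A}$ consists of the $(C,x)$ such that $C$ is a closure with root $x$, $C\xrightarrow{x(\mathsf{use}\,y)}N$, and $(N,y)\in⟦A⟧_\eta$.

By induction on the size of types, every $⟦A⟧_\eta$ is a candidate. Indeed, each generator is in $\mathsf{SN}$ by Lemma 3(c). For a closure, the quiet steps are use and disposal, and Lemma 2(c) handles disposal. The same induction gives
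$$⟦B\{A/X\}⟧_\eta=⟦B⟧_{\eta[X\mapsto⟦A⟧_\eta]}.\tag{1}$$

### Validity

Let $N$ be a typed net with free names $x_i:A_i$. A **test** is a family $M$ with $M_i\in⟦A_i⟧_\eta^\perp$. Write $N[M]$ for the net obtained by cutting each $x_i$ with the point of a disjoint copy of $M_i$. We use the same notation when only some names are tested. Call $N$ **valid** if $N[M]\in\mathsf{SN}$ for every $\eta$ and every test $M$. We need three facts.

**(V1)** Fix a free name $x:A$. Then $N$ is valid if and only if $(N[M],x)\in⟦A⟧_\eta$ for every $\eta$ and every test $M$ of the other names. This holds because $⟦A⟧_\eta=⟦A⟧_\eta^{\perp\perp}$.

**(V2)** At names of type $A^\perp$, where $A$ has generators as above, it suffices to use tests from $G_A\cup\{I\}$. To see this, apply the identity $(G_A\cup\{I\})^\perp=⟦A⟧_\eta^\perp$ one name at a time.

**(V3)** A typed net whose threads are valid is valid. Use induction on the number of cuts. With no cuts, the tested net is a disjoint union of nets in $\mathsf{SN}$. Otherwise, removing a cut splits the forest into two disjoint nets, which are valid by induction. After testing they lie in dual candidates by (V1), so restoring the cut gives a net in $\mathsf{SN}$.

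*Proof of Proposition 4.* We show by induction on a derivation of $P\vdash\Gamma$ that all threads of the net $P$ are valid. The rules for $\mathbf 0$, parallel composition and restriction create no threads. Every other rule concludes with a thread $T$, and its premises are valid by induction and (V3). For a prefix thread, let $x$ be the subject, $P$ the continuation, and $M$ a test of the other names.

*Link.* The tested link makes a $\tau$-step to the cut of two members of dual candidates. Apply Lemma 3(b).

*Rules for $1,\oplus,\exists,\otimes$.* In each case $(T[M],x)$ is a generator, so (V1) applies. This is immediate for $1$ and $\oplus$, and follows from (1) for $\exists$. For $T=x[y].P$, Lemma 1(a) gives $P=N_1\mid N_2$ with $y$ in $N_1$ and $x$ in $N_2$. Both parts are valid by (V3), so after testing they lie in the required candidates.

*Server.* By (V2), we may assume that each dependency is cut with a closure or left free. Then $T[M]$ is a closure. Using it gives $(P[M],y)$, which is in $⟦A⟧_\eta$ by (V1). So $(T[M],x)\in G_{!A}$.

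In all the remaining cases, (V2) lets us assume that $x$ is left free or is cut with a generator $K$.

*Rules for $\bot,⅋,\&,\forall$ and use.* If $x$ is free, every step of $T$ leads to a premise tested with $M$, with its remaining names free. This net is in $\mathsf{SN}$, and Lemma 3(c) applies.

If $x$ is cut with $K$, the communication on that cut leads to a tested premise. The new tests are those supplied by the definition of the generator: none for $\bot$, the nets $N_1,N_2$ for $⅋$, and the net $N$ in the other cases. For $\forall$ the valuation becomes $\eta[X\mapsto\mathcal C]$, and $M$ remains a test because $X$ is not free in $\gamma$. Lemma 3(b) applies.

*Client disposal and duplication.* If $x$ is free, two visible steps lead to $P[M]$, with its remaining names free. Apply Lemma 3(c) twice.

Otherwise $K$ is a closure. Follow its disposal or duplication run, with the first and last steps communicating with the client. This leads to $P[M]$ or to $P[M,K,K']$, respectively, and each is a tested premise. Every step on the way is a $\tau$-step or the only step of a prefix thread with a free subject. Apply Lemma 3(b) and (c) backwards along the run.

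Thus all derivable threads are valid, and by (V3) all typed nets are valid. Testing every free name with $I$ proves the proposition. ∎

### The constants

A step is **generic** unless it is a visible type input $x(A)$ in which $A$ is something other than a variable fresh for the source net.

No transition rule inspects a type. Hence steps are preserved by type substitution, and every finite run is a substitution instance of a generic run with the same length and the same requests. A net has finitely many generic steps, up to the choice of fresh names and variables.

By Proposition 4 and König's lemma, the tree of quiet generic runs of a typed net $N$ is therefore finite up to these choices. It can be computed by exhaustive search. Define
$$w(N)=\text{the maximal length of a quiet run of }N,$$
$$\rho(N)=\max\{\,d(C)+w(C): C\text{ is a closure and a component of a net quietly reachable from }N\,\},$$
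with $\max\emptyset=0$. Both numbers are computable. For each $C$ in this set, disposal gives $d(C)\le w(C)$, and quiet reachability gives $w(C)\le w(N)$. Hence
$$\rho(N)\le 2w(N).\tag{2}$$

## 5. Rolling back a duplication

The environment may request a duplication before the server's dependencies have evaluated to servers. The duplication then interleaves with other computation. The next lemma separates the two.

Let $E$ and $U$ be disjoint nets. We write $E\langle U\rangle$ for their union together with specified cuts that join a set $Z$ of free names of $U$ to names of $E$. For a closure $U$, the net $E\langle U^j\rangle$ uses the same cuts, where $U^j$ is as in Lemma 2(b).

**Lemma 5 (rollback).** Let $K$ be typed, and suppose
$$K\xrightarrow{x(\mathsf{spawn})}\cdot\xrightarrow{\ \sigma\ }H,$$
where no label in the sequence $\sigma$ has subject $x$.

(a) There are a closure $U$ with root $x$, an index $0<j<d(U)$, and a net $E$ attached to $U$ at a set $Z$, such that
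$$H=E\langle U^j\rangle\qquad\text{and}\qquad K\xrightarrow{\ \sigma'\ }E\langle U\rangle .$$
No name in $Z$ is a subject of the first $j$ labels of the duplication run of $U$. The sequence $\sigma'$ arises from $\sigma$ by deleting $j-1$ labels, each of the form $\tau$, $z[\mathsf{spawn}]$ or $z(z')$. If the original run is generic, so is the new one.

(b) If $H$ has a step with subject $x$, then $j=d(U)-1$ and $Z=\emptyset$, and that step is
$$H\xrightarrow{x[x']}U'\mid U\mid E .$$

*Proof.* We prove (a) by induction on $\sigma$. Initially, $U$ is the single server that received the request, $j=1$, and $E$ is the rest of $K$. Now consider one more step of $E\langle U^j\rangle$. There are three cases.

*All acting threads lie in $E$.* The same step is available in $E\langle U\rangle$, and we append it to $\sigma'$. Its only possible effect on $U^j$ is that a link step renames some $z\in Z$ to a name $a$. Make the same renaming in $U$. Since $z$ has not yet been a subject, this does not affect the first $j$ labels of the duplication run. If $a$ is cut, its partner lies in $E$ by acyclicity, and $a$ replaces $z$ in $Z$. If $a$ is free, remove $z$ from $Z$.

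Every free name or type variable of $E\langle U\rangle$ is also free in $E\langle U^j\rangle$. So freshness and genericity are preserved.

*All acting threads lie in $U^j$.* By Lemma 2(b), the step is $U^j\to U^{j+1}$. If it is visible, its subject is free in the whole net and so is not in $Z$. Its subject is not $x$, so $j+1<d(U)$. Increase $j$ and leave $\sigma'$ unchanged.

*The step is a communication across a cut at some $z\in Z$.* The action of $U^j$ is its first on $z$, so it is $z[\mathsf{spawn}]$. Its partner is therefore a server $S$ in $E$.

Move $S$ from $E$ into $U$, obtaining $E_-$ and $U_+$. By acyclicity, no dependency of $S$ is cut with a name of $U$. So $U_+$ is a closure, and $E_-\langle U_+\rangle=E\langle U\rangle$.

The traversal in the proof of Lemma 2 treats $U$ and $U_+$ identically until it reaches $z$. Hence the new net is $E_-\langle U_+^{\,j+1}\rangle$, with $j+1<d(U_+)$. In $Z$, replace $z$ by the cut dependencies of $S$, none of which has yet been a subject. Leave $\sigma'$ unchanged. This completes (a).

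For (b), the step must be the unique step of $U^j$. After its first step, the duplication run acts on $x$ only in its last step. By then every free name of $U$ has been a subject, so $Z=\emptyset$. ∎

After a request on $x$, call $x$ **pending** until the next step with subject $x$. Call that step the **acknowledgement** of the request. By Lemma 5(b), it has a label $x[x']$. Two consequences will be used below.

- The labels deleted from $\sigma$ in a rollback are neither requests nor acknowledgements.
- A component that is a closure has no pending names, because the next action on each of its free names can be a disposal.

## 6. Proofs of Theorems A and B

Fix a well-typed $P$, and write $w=w(P)$ and $\rho=\rho(P)$. In this section all runs are generic. As observed in §4, this loses nothing.

Define a set $\mathcal G(P)$ of nets with marked names as follows. Take a finite run from $P$ that contains **no acknowledgement**. Take any union of components of its last net, and mark the pending names. Close the resulting set under injective renaming of names and type variables.

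Steps update marks in the evident way. A request marks its subject. A step on a marked name is an acknowledgement, and removes the mark.

**Lemma 6.** Let $N\in\mathcal G(P)$, and let $N\xrightarrow{\alpha}N'$ be generic.

(a) If the step is not an acknowledgement, then $N'\in\mathcal G(P)$.

(b) If it is an acknowledgement $x[x']$, then $N'=C'\mid C\mid R$, where $C'$ and $C$ are closures with roots $x'$ and $x$, and $C',C,R\in\mathcal G(P)$.

Consequently, every component of every net generically reachable from $P$ belongs to $\mathcal G(P)$.

*Proof.* After renaming, some run from $P$ without acknowledgements ends in $N\mid N_0$. We may assume that any new name or variable in $\alpha$ is fresh for this run. Appending the step proves (a).

For (b), apply Lemma 5 to the request on $x$. The acknowledgement leads to $U'\mid U\mid R\mid N_0$, and the rolled-back run ends in $U\mid R\mid N_0$. That run has no acknowledgement, and it has the same pending names except for $x$. So $U$ and $R$ are in $\mathcal G(P)$. Since $U$ has no marks, its copy $U'$ is in $\mathcal G(P)$ too.

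The last assertion follows by induction on runs, because each step acts within one component. ∎

**Lemma 7.** A finite run from $P$ without acknowledgements contains at most $w$ requests. Every closure $C\in\mathcal G(P)$ satisfies $d(C)+w(C)\le\rho$.

*Proof.* Call a server thread *exposed* if its subject is free. Take such a run and roll back its last request. The last net changes from $E\langle U^j\rangle$ to $E\langle U\rangle$. The new run has one request fewer, and still has no acknowledgement.

The net $U^j$ has only one step, so it has no exposed server. The root of $U$ is exposed. Hence the number of exposed servers increases.

Also, $U^j$ is connected and contains a thread that is not a server. So any component of $E\langle U^j\rangle$ that is a closure is disjoint from $U^j$, and is still a component of $E\langle U\rangle$.

Roll back all $n$ requests in turn. We obtain a quiet run to a net that has at least $n$ exposed servers and retains all the closure components. Using these servers gives $n$ more quiet steps, so $n\le w$. The second assertion follows from the definition of $\rho$. ∎

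**Proof of Theorem A.** By definition, $L_P(0)=w$. We claim that
$$L_P(n+1)\le L_P(n)+\rho .\tag{3}$$

Take a finite run with exactly $n+1$ requests. By Lemma 1 and Proposition 4, we can extend it quietly until it reaches $\mathbf 0$. Its last request is then acknowledged, since otherwise Lemma 5(a) would make the last net nonempty. So the extended run has the form
$$P\xrightarrow{\ \sigma_0\ }K\xrightarrow{x(\mathsf{spawn})}\cdot\xrightarrow{\ \sigma\ }\cdot\xrightarrow{x[x']}C'\mid C\mid R\xrightarrow{\ \sigma_1\ }\mathbf 0,$$
where $C$ is a closure and $\sigma,\sigma_1$ are quiet.

The part $\sigma_1$ interleaves a quiet run of $C'$, of length at most $w(C)$, with a run $\sigma_1'$ of $C\mid R$. Rollback gives the run
$$P\xrightarrow{\ \sigma_0\ }K\xrightarrow{\ \sigma'\ }C\mid R\xrightarrow{\ \sigma_1'\ }\mathbf 0,$$
which has $n$ requests. We have removed the request, its acknowledgement, $d(C)-2$ steps of $\sigma$, and at most $w(C)$ steps of $\sigma_1$. By Lemmas 6 and 7, the total is at most $d(C)+w(C)\le\rho$. This proves (3).

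If $\rho>0$, quietly reach a closure component $C$ with $d(C)+w(C)=\rho$. Duplicate it, and run the new copy quietly for $w(C)$ steps. This takes $\rho$ steps, uses one request, and leaves $C$ available. It can be repeated indefinitely. So $P$ has an infinite run, and $L_P(n)\ge\rho n$. This inequality is trivial when $\rho=0$.

Thus $L_P(n)-\rho n$ is a nonincreasing sequence of natural numbers that starts at $w$. It is eventually constant, which gives part 2. Together with (2), this also gives the inequalities of part 1.

For $P={!x(y).y[\,]}$ we have $w=2$. Performing $n$ duplications and then using all $n+1$ servers takes $2n+2(n+1)=(2n+1)w$ steps.

By part 1, a run with finitely many requests is finite. If it is maximal, it ends in $\mathbf 0$ by Lemma 1. This proves part 3. Finally, if $\rho=0$, every run has length at most $w$. This completes part 4. ∎

**Proof of Theorem B.** By Lemma 7 and Theorem A, a run without acknowledgements has length at most $(2w+1)w$. Generic steps are finitely branching up to renaming. Hence **$\mathcal G(P)$ is finite up to renaming, and computable**.

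By Lemma 6, it contains every generically reachable component. Every other reachable component is a substitution instance of one of these. ∎

So finitely many rules $C\xrightarrow{\alpha}C_1\mid\dots\mid C_m$ generate the transition system of $P$, up to renaming and type instantiation. This is a version, for open labelled systems, of Meyer's structural stationarity [12]. In particular, if type annotations are ignored, the sizes of all reachable components have a common bound.

## 7. Proof of Theorem C

Let $\simeq$ denote either strong or weak bisimilarity, with the usual definitions. Type inputs range over all types, and bound names in labels are fresh for both sides. In the strong case, a **response** to $\alpha$ is one $\alpha$-step. In the weak case, it is a run $\tau^*\alpha\tau^*$, or $\tau^*$ when $\alpha=\tau$.

We construct a finite basis for $\simeq$, in the tradition of the decision procedures for context-free and basic parallel processes [13, 14].

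**Lemma 8 (cancellation).** Let $C\mid R$ and $D\mid S$ be typed nets, where $C$ and $D$ are closures with the same root $x$. If $C\mid R\simeq D\mid S$, then $R\simeq S$ and $C\simeq D$.

*Proof.* Consider the relation
$$\{(R_1,S_1): C\mid R_1\simeq D\mid S_1\},$$
closed under renaming. A step of $R_1$ does not have subject $x$. By Lemma 2(a), a response to it from $D\mid S_1$ leaves $D$ untouched. The same holds with the sides exchanged. So this relation is a bisimulation, and $R\simeq S$.

Now run $R$ quietly to $\mathbf 0$. The responses lead to some $S_1$ with $C\simeq D\mid S_1$ and $\mathbf 0\simeq S_1$. Thus $S_1$ never performs a visible step, and in the strong case it performs no step at all. Hence $D\mid S_1\simeq D$, and so $C\simeq D$. ∎

Fix well-typed $P$ and $Q$. A **position** is a pair $(N,M)\in\mathcal G(P)\times\mathcal G(Q)$ with the same marked names on both sides. Both sets are finite up to renaming. Two nets can share their finitely many free names and type variables in only finitely many patterns. So there are finitely many positions up to simultaneous renaming, and they can be listed.

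A **challenge** at a position is a generic step of either side whose new name or variable, if there is one, is fresh for both sides.

Suppose the challenge is $N\xrightarrow{\alpha}N'$, and a response leads from $M$ to $M'$. Since the marks agree, $\alpha$ is an acknowledgement on both sides or on neither. Define the **successors** of this exchange as follows.

- If $\alpha$ is not an acknowledgement, the only successor is $(N',M')$.
- If $\alpha=x[x']$ is an acknowledgement, Lemma 6 gives $N'=C'\mid C\mid R$ and $M'=D'\mid D\mid S$. Here $C',D'$ are the closures with root $x'$, and $C,D$ are those with root $x$. In the weak case, $\tau$-steps after the acknowledgement affect only $S$, by Lemma 2(a). The successors are $(C',D')$, $(C,D)$ and $(R,S)$.

Challenges from the right are treated symmetrically. By Lemma 6, all successors are positions.

Call a renaming-closed set $\mathcal B$ of positions a **basis** if every challenge at a position in $\mathcal B$ has a response whose successors all lie in $\mathcal B$.

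**The greatest basis is computable.** Each position has finitely many challenges up to renaming. Each challenge has a finite, computable set of responses, because $\tau$-steps are finitely branching and terminate. Start with all positions, and repeatedly delete the renaming classes that violate the condition.

**If $P\simeq Q$, then some basis contains $(P,Q)$.** The positions $(N,M)$ with $N\simeq M$ form a basis. For a challenge that is not an acknowledgement, this is immediate. For an acknowledgement, apply Lemma 8 at $x'$ and then at $x$.

**If a basis $\mathcal B$ contains $(P,Q)$, then $P\simeq Q$.** Let $\mathcal R$ consist of all pairs
$$\big((N_1\mid\dots\mid N_k)\theta,\ (M_1\mid\dots\mid M_k)\theta\big),$$
where each $(N_i,M_i)$ lies in $\mathcal B$, the factors on each side have disjoint names, and $\theta$ is a type substitution.

A step on the left comes from one factor $N_i\theta$. If it is not a visible type input, it is the $\theta$-instance of a challenge from $N_i$. If it is $x(A)$, choose $X$ fresh for all the factors. The step is then the instance of the challenge $x(X)$ under $\theta[X\mapsto A]$, and this substitution agrees with $\theta$ on all the factors.

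Take the response supplied by $\mathcal B$ and instantiate it. Replacing $(N_i,M_i)$ by its one or three successors shows that the resulting pair lies in $\mathcal R$. The argument is symmetric, so $\mathcal R$ is a bisimulation. It contains $(P,Q)$.

Therefore $P\simeq Q$ if and only if $(P,Q)$ belongs to the greatest basis. ∎

**Simultaneous labels.** Observing the simultaneous visible actions of [1] changes neither equivalence. Visible steps are determined by their labels, and $\tau$-steps preserve weak bisimilarity by Lemma 3(a). With Lemma 3(a) again, it follows that if $N\simeq M$ and both make a step with the same visible label, then the results are bisimilar.

Now suppose $N\simeq M$, and $N$ can perform $\alpha$ and $\beta$ together. In the weak case, first run $M$ until it has no $\tau$-step. Both actions are then enabled in $M$, at different subjects. So $M$ can perform them together, and the results are bisimilar.

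## 8. Scope

The results concern ordinary blocking prefixes. They do not cover the delayed actions of [2]. Theorem A cannot extend to the recursive types of [3], which admit internal divergence.

The bounds are linear in the number of requests for a fixed process. We claim no bound on $w(P)$ in terms of the size of $P$, and no complexity bound for the decision procedures.
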